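\documentclass[12pt]{article}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round,authoryear]{natbib}
\usepackage[center,sc]{titlesec}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\theoremstyle{definition}
\newtheorem{definition}{\sc Definition}
\newtheorem{example}{\sc Example}
\newtheorem{remark}{\sc Remark}
\newtheorem{observation}{\sc Observation}

\newcommand{\D}{\mathbb{D}}
\newcommand{\e}{\bm{e}}

\begin{document}

\title{\textsc{Submodular Ballots and\\ Strategy-proofness on Connected Domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Chatterji, Roy, Sadhukhan, Sen and Zeng characterize the unanimous and strategy-proof random social choice functions on domains satisfying minimal richness, diversity and no-restoration. We assume only that the graph of peaks is connected. On every such domain, the unanimous, tops-only and strategy-proof rules are exactly the probabilistic fixed ballot rules on a tree whose ballots are equal and submodular wherever single-peakedness fails. If the tops-only property follows from the other two axioms, the domain must be hybrid and the rules are random dictatorships on its hub. This is the case under no-restoration alone. Hybridness by itself does not suffice: the rules that are not tops-only can then encode all two-voter strategy-proof rules of an arbitrary domain.
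\end{abstract}

\section{Introduction}

This paper asks how far probabilistic fixed ballot rules describe strategy-proof randomized voting, and what restrictions on preferences accompany them.

Our starting point is a theorem of \citet{CRSSZ}, henceforth CRSSZ. They consider domains in which every alternative is a peak (\emph{minimal richness}), two preferences are opposite to each other (\emph{diversity}), and any two preferences can be linked by adjacent swaps that reverse a prescribed pair at most once (\emph{no-restoration}). Such a domain is hybrid: the alternatives lie on a line, and single-peakedness can fail only in a middle interval. Its unanimous and strategy-proof random social choice functions (RSCFs) are the probabilistic fixed ballot rules (PFBRs) that act as random dictatorships on that interval.

Each hypothesis excludes natural cases. Single-dipped preferences violate minimal richness. Single-peaked preferences on a branching tree violate diversity. Adding one preference to the single-peaked domain on three alternatives can destroy no-restoration. We therefore keep only a weak consequence of no-restoration, which we call \emph{peak-connectedness}. Join two alternatives by an edge if two admissible preferences differ only in the order of these two, which occupy the first two positions. We require that the resulting graph on the peaks be connected. Nothing is assumed about the shape of the graph or about the rest of the rankings.

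Our main result, Theorem \ref{thm:main}, characterizes the unanimous, tops-only and strategy-proof RSCFs on \emph{every} peak-connected domain. Fix a spanning tree of the graph. A PFBR attaches to each directed edge a ballot, which gives the probability that a coalition obtains its side of the edge. A \emph{dip} is a pair of consecutive edges at which some admissible preference violates single-peakedness. The theorem says that the only restriction imposed by the domain is the following: \emph{at every dip, the two ballots coincide and are submodular.}

The theorem explains where random dictatorship comes from. Dips in opposite directions make a ballot both submodular and supermodular, hence additive. A dip in one direction leaves much more freedom. On one three-alternative domain, the rules correspond to all normalized, monotone, submodular functions on the set of voters, and some of them are not mixtures of deterministic strategy-proof rules.

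We then determine when the conclusion of CRSSZ holds without assuming the tops-only property. Call the smallest subtree containing all dips the \emph{hub}. Theorems \ref{thm:domain} and \ref{thm:hub} show that the unanimous and strategy-proof RSCFs are exactly the PFBRs with one common additive ballot on the hub if and only if all of them are tops-only, and that the domain is then hybrid in a suitable sense. No-restoration alone guarantees this, and the hub is then what remains of the graph after repeatedly deleting leaves. Thus minimal richness and diversity can both be removed from the theorem of CRSSZ.

One might hope to replace no-restoration by hybridness itself. Theorem \ref{thm:limit} shows that this is impossible, even under minimal richness and diversity. A description of all unanimous and strategy-proof RSCFs on hybrid domains would contain a description of all two-voter strategy-proof RSCFs on all domains.

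Section \ref{sec:lit} discusses earlier work and Section \ref{sec:model} gives the model. Section \ref{sec:domains} deals with domains and Section \ref{sec:rules} with rules. Section \ref{sec:conclusion} concludes, and the proofs are in the Appendix.

\subsection{Relationship with the Literature}\label{sec:lit}

PFBRs were introduced by \citet{EPS} as the random counterpart of the rules of \citet{M}. \citet{RS19,RS21} extend the characterization to subdomains of single-peaked preferences and to other domains whose peaks lie on a line, including single-dipped and single-crossing domains.

Besides CRSSZ, the closest work is \citet{PRS}. For a given connected graph, they characterize the unanimous and strategy-proof RSCFs on the domain of all preferences that are single-peaked on some spanning tree. Rules that combine random dictatorship on a leafless part with tree rules elsewhere are due to them. Their domain is one particular no-restoration domain with the given graph (Appendix \ref{app:clar}). Theorem \ref{thm:hub} covers all no-restoration domains, and Theorem \ref{thm:main} allows arbitrary violations of single-peakedness. To our knowledge, the submodularity condition is new. Our edge-by-edge notation follows the idea of voting by issues in \citet{NP}.

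Minimally rich, peak-connected domains were introduced by \citet{CSS}, who derive semi-single-peakedness from the existence of a well-behaved deterministic rule. \citet{CSZ16} derive single-peakedness on a tree from the existence of a random rule with a compromise property. \citet{CZ23} classify such domains by their deterministic rules, assuming also diversity and a symmetry condition on leaves. They show that the non-dictatorial tops-only domains in this class are single-peaked or hybrid. Theorem \ref{thm:domain}(ii) is a result of this kind without minimal richness, diversity or leaf symmetry. Its proof adapts their critical spots and the unique seconds construction of \citet{ACS}. For dictatorship and random dictatorship on restricted domains, see also \citet{CSZ14}, \citet{HK} and \citet{PPS}.

That no-restoration implies the tops-only property is known \citep{KRSYZ}; see also \citet{CZ18}. We include a short proof to make clear that no richness is needed. It uses the comparison of two voters' swaps that goes back to \citet{G}. \citet{F} uses the same comparison to write strategy-proof RSCFs, not necessarily unanimous, as combinations of one-voter and two-alternative rules plus a constant. His domains satisfy a stronger condition than no-restoration.

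\section{The Basic Model}\label{sec:model}

There is a finite set $A$ of alternatives and a set $N=\{1,\dots,n\}$ of voters, $n\ge2$. A \emph{domain} $\D$ is a nonempty set of linear orders on $A$, common to all voters. The \emph{peak} of $P_i\in\D$ is its best alternative $r_1(P_i)$, and $r_2(P_i)$ is its second best. We write $(a\,b\,c\cdots)$ for an order listed from the top. An \emph{upper contour set} of $P_i$ is a nonempty initial segment of this list.

Let $\Delta(A)$ be the set of lotteries and $\e_a$ the lottery concentrated on $a$. For $\lambda\in\mathbb{R}^A$ and $U\subseteq A$, put $\lambda(U)=\sum_{a\in U}\lambda_a$. An RSCF is a map $\varphi:\D^n\to\Delta(A)$. It is \emph{deterministic} if all its values are degenerate.

\begin{definition}
An RSCF $\varphi$ is
\begin{itemize}
\item \textbf{unanimous} if $\varphi(P)=\e_a$ whenever all peaks at $P$ equal $a$;
\item \textbf{tops-only} if $\varphi(P)$ depends only on $(r_1(P_1),\dots,r_1(P_n))$;
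\item \textbf{strategy-proof} if $\varphi(P_i,P_{-i})(U)\ge\varphi(P_i',P_{-i})(U)$ for all $i$, $P_i$, $P_i'$, $P_{-i}$ and every upper contour set $U$ of $P_i$.
\end{itemize}
\end{definition}

Two preferences are \emph{adjacent} if they differ by a swap of two consecutively ranked alternatives. A \emph{path} in $\D$ is a sequence of preferences of $\D$ in which successive terms are adjacent. Following \citet{S}, $\D$ is \emph{connected} if any two of its preferences are joined by a path. It is a \textbf{no-restoration domain} if, for any two preferences and any $a,b\in A$, the path can be chosen to swap $a$ and $b$ at most once.

Adjacent preferences share all upper contour sets but one. This gives the following standard fact \citep{G}.

\begin{observation}\label{obs}
Let $\varphi$ be strategy-proof, let $aP_ib$, and let $P_i'\in\D$ arise from $P_i$ by swapping the consecutively ranked alternatives $a$ and $b$. Then $\varphi(P_i,P_{-i})-\varphi(P_i',P_{-i})=\delta(\e_a-\e_b)$ for some $\delta\ge0$.
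\end{observation}

Let $V=\{r_1(P_i):P_i\in\D\}$. The \emph{peak graph} $G$ has vertex set $V$. It has an edge $uv$ if $\D$ contains adjacent preferences with distinct peaks $u$ and $v$, that is, preferences $(u\,v\cdots)$ and $(v\,u\cdots)$ that agree from the third position on.

\begin{definition}
A domain is \textbf{peak-connected} if its peak graph is connected.
\end{definition}

Every connected domain, and so every no-restoration domain, is peak-connected. We do not require $V=A$, which is minimal richness.

\section{Dips, Hubs and Hybrid Domains}\label{sec:domains}

Let $\D$ be peak-connected and fix a spanning tree $T$ of $G$. The definitions below refer to $T$, and the results hold for every choice of $T$. We write $u\sim v$ if $uv$ is an edge of $T$, and $\langle x,y\rangle$ for the path of $T$ from $x$ to $y$. For $u\sim v$, let $V_{uv}$ be the vertex set of the component of $T-uv$ that contains $u$.

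\begin{definition}
A triple $(u,v,w)$ with $u\sim v\sim w$ and $u\ne w$ is a \textbf{dip} if there are $P_i\in\D$ and $z\in V_{wv}$ such that $r_1(P_i)\in V_{uv}$ and $zP_iv$. We say that the dip \emph{starts} at $u$. The \textbf{hub} $M$ is the smallest subtree of $T$ containing all vertices of all dips, with $M=\emptyset$ if there is no dip.
\end{definition}

A dip records that a voter who walks from her peak through $u$, $v$ and $w$ meets, after $v$, something better than $v$. Dips are directed: $(u,v,w)$ may be a dip when $(w,v,u)$ is not. Outside the hub, preferences over $V$ decline along the tree. Precisely, if $v\ne z$ lies on $\langle r_1(P_i),z\rangle$, then $vP_iz$ unless $v$ has two neighbors on this path and both are in $M$. When $V=A$ and $T$ is a line, this is the hybrid preference restriction of CRSSZ with middle interval $M$.

Every peak-connected domain has a hub, so the content of hybridness lies in a further condition. The one below takes the place of the no-leaf condition of CRSSZ.

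\begin{definition}
A peak-connected domain is \textbf{hybrid} if a dip starts at every leaf of its hub.
\end{definition}

\begin{example}\label{ex}
Let $\D=\{(a\,c\,b),(a\,b\,c),(b\,a\,c),(b\,c\,a),(c\,b\,a)\}$. This domain is connected, minimally rich and diverse, but it violates no-restoration for the pair $\{b,c\}$. Its peak graph is the line $a\sim b\sim c$, and its only dip is $(a,b,c)$. The hub is the whole line. No dip starts at $c$, so $\D$ is not hybrid.
\end{example}

The \emph{core} of a graph is the largest vertex set in which every vertex has at least two neighbors. It is obtained by repeatedly deleting vertices of degree at most one, and it is empty for a tree.

\begin{theorem}\label{thm:domain}
\begin{itemize}
\item[\rm(i)] Every no-restoration domain is hybrid, and the vertex set of its hub is the core of its peak graph.
\item[\rm(ii)] Let $\D$ be peak-connected. If every unanimous and strategy-proof deterministic rule for two voters is tops-only, then $\D$ is hybrid.
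\end{itemize}
\end{theorem}

The proof is in Appendix \ref{app:domain}. For (i), an edge of $G$ outside $T$ produces dips at both of its ends, while no-restoration places every dip on a cycle of $G$. For (ii), suppose that no dip starts at a leaf $w$ of the hub. Then one voter can be made a dictator except when his peak is at or beyond $w$, in which case a second voter may pull the outcome toward the hub.

Part (i) cannot be sharpened by restricting the graph. Every connected graph is the peak graph of a minimally rich no-restoration domain (Appendix \ref{app:clar}).

\begin{remark}\label{rem:line}
The linear structure in CRSSZ comes from their two extra hypotheses. Under no-restoration, a vertex $v$ that separates $r_1(P_i)$ from $z$ in $G$ satisfies $vP_iz$ (Lemma \ref{lem:sep}). Suppose that $V=A$ and that $\D$ contains $(a_1\cdots a_m)$ and its reverse. Then every component of $G-v$ contains $a_1$ or $a_m$, since otherwise both preferences would rank $v$ above that component. Hence $G$ is a line, or it consists of its core and at most two lines attached at different vertices. By the same separation property, these lines are $(a_1,\dots,a_{\underline k})$ and $(a_{\overline k},\dots,a_m)$. By Menger's theorem, every vertex lies on a path from $a_1$ to $a_m$. This is Theorem 1 of CRSSZ.
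\end{remark}

\section{Fixed Ballot Rules and the Characterizations}\label{sec:rules}

For $u\sim v$ and a profile $P$, let $S_{uv}(P)=\{i\in N:r_1(P_i)\in V_{uv}\}$ be the coalition on the $u$-side of the edge.

\begin{definition}
A \textbf{ballot system} assigns to each ordered pair $u\sim v$ a function $\beta_{uv}:2^N\to[0,1]$ with the following properties.
\begin{itemize}
\item \textbf{Monotonicity}: $\beta_{uv}(\emptyset)=0$, $\beta_{uv}(N)=1$, and $\beta_{uv}(S)\le\beta_{uv}(S')$ for $S\subseteq S'$.
\item \textbf{Duality}: $\beta_{uv}(S)+\beta_{vu}(N\setminus S)=1$.
\item \textbf{Feasibility}: $\sum_{u\sim v}\beta_{uv}(S_u)\le1$ for each $v\in V$ and all pairwise disjoint coalitions $(S_u)_{u\sim v}$.
\end{itemize}
The associated \textbf{PFBR} gives probability zero to $A\setminus V$, and
\begin{equation}\label{eq:pfbr}
\varphi_v(P)=1-\sum_{u\sim v}\beta_{uv}\big(S_{uv}(P)\big)\qquad\text{for } v\in V.
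\end{equation}
\end{definition}

Feasibility makes these numbers nonnegative. By duality they sum to $|V|-(|V|-1)=1$. A PFBR is clearly unanimous and tops-only. Its ballots are unique, because $\beta_{uv}(S)$ is the probability of $u$ when the voters in $S$ have peak $u$ and the others have peak $v$. On a line $(a_1,\dots,a_m)$ we recover the usual PFBRs: $\beta_{a_ka_{k-1}}(S)$ is the number denoted $\beta_S([a_k,a_m])$ in CRSSZ.

Write $S+i$ for $S\cup\{i\}$. A function $\sigma$ on $2^N$ is \emph{submodular} if
\[
\sigma(S+i)-\sigma(S)\ge\sigma(S'+i)-\sigma(S')\qquad\text{whenever } S\subseteq S'\subseteq N\setminus\{i\}.
\]

\begin{theorem}\label{thm:main}
Let $\D$ be any peak-connected domain. An RSCF $\varphi:\D^n\to\Delta(A)$ is unanimous, tops-only and strategy-proof if and only if it is a PFBR such that
\begin{equation}\label{eq:dip}
\beta_{uv}=\beta_{vw}\ \text{ and this function is submodular, for every dip }(u,v,w).
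\end{equation}
\end{theorem}

The proof is in Appendix \ref{app:main}. Here is the idea. A voter who moves her reported peak through $u$, $v$ and $w$ first transfers probability from $u$ to $v$, and then from $v$ to $w$. If $v$ is the worst of the three for her, the first transfer must be at least as large as the second. Each transfer is her marginal contribution to a ballot. Adding marginal contributions from $\emptyset$ to $N$ gives one for both ballots, which forces them to be equal. Placing some of the other voters at $v$ enlarges the coalition at the second edge only, and this yields submodularity.

\begin{example}
Return to Example \ref{ex}, and let $N_a$ and $N_b$ be the sets of voters with peaks $a$ and $b$. By Theorem \ref{thm:main}, the unanimous, tops-only and strategy-proof RSCFs are exactly those of the form
\[
\varphi_a=\sigma(N_a),\qquad\varphi_b=\sigma(N_a\cup N_b)-\sigma(N_a),\qquad\varphi_c=1-\sigma(N_a\cup N_b),
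\]
where $\sigma$ is monotone and submodular, $\sigma(\emptyset)=0$ and $\sigma(N)=1$. The deterministic ones have $\sigma(S)=1$ exactly when $S$ meets a fixed nonempty coalition $K$.

For $n=3$, the rule with $\sigma(S)=\min\{|S|,2\}/2$ is not a mixture of strategy-proof deterministic rules. Each component of such a mixture would be unanimous. It would also be tops-only: a misreport that keeps the peak cannot help in any component, and it has no effect on average. Since $\sigma=1$ on pairs, each component would have $|K|\ge2$. This gives $\sum_i\sigma(\{i\})\ge2$, whereas the sum is $3/2$.
\end{example}

On a hybrid domain, condition \eqref{eq:dip} takes a simpler form.

\begin{definition}
A PFBR is an \textbf{$M$-PFBR} if there are weights $\varepsilon_i\ge0$ with $\sum_i\varepsilon_i=1$ such that $\beta_{uv}(S)=\sum_{i\in S}\varepsilon_i$ for all $S\subseteq N$ and all $u\sim v$ in $M$.
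\end{definition}

If $M=\emptyset$, every PFBR qualifies. Otherwise, let $N_v(P)$ be the set of voters whose peak has $v$ as its nearest vertex in $M$. For an $M$-PFBR, \eqref{eq:pfbr} becomes
\begin{equation}\label{eq:hub}
\varphi_v(P)=\sum_{i\in N_v(P)}\varepsilon_i-\sum_{u\sim v,\ u\notin M}\beta_{uv}\big(S_{uv}(P)\big)\qquad\text{for } v\in M.
\end{equation}
So the rule does not depend on the shape of $T$ inside $M$. When all peaks lie in $M$, it is the random dictatorship $\sum_i\varepsilon_i\e_{r_1(P_i)}$.

\begin{theorem}\label{thm:hub}
Let $\D$ be peak-connected with hub $M$, and let $n\ge2$. The following statements are equivalent.
\begin{itemize}
\item[\rm(a)] Every unanimous and strategy-proof RSCF on $\D^n$ is tops-only.
\item[\rm(b)] The domain $\D$ is hybrid, and an RSCF on $\D^n$ is unanimous and strategy-proof if and only if it is an $M$-PFBR.
\end{itemize}
Both statements hold for every no-restoration domain, with $M$ the core of the peak graph.
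\end{theorem}

The proof is in Appendix \ref{app:hub}. On a no-restoration domain, the set of rules therefore depends only on the peak graph. In the situation of Remark \ref{rem:line}, formula \eqref{eq:hub} lets us arrange $M$ along the line $(a_{\underline k},\dots,a_{\overline k})$, and we obtain Theorem 2 of CRSSZ.

Our last result shows that the tops-only property cannot be dropped from Theorem \ref{thm:main}, and that hybridness does not imply (a). In the terminology of CRSSZ, a domain containing two reversed preferences is \emph{$(1,m)$-hybrid} if its peak graph has no leaf and every alternative lies on a path between the peaks of these two preferences.

\begin{theorem}\label{thm:limit}
Let $\D_0$ be any domain on a finite set $W$. There is a minimally rich and diverse domain $\D$ on a set $A\supset W$ with $|A|=|W|+6$ that has the following properties.
\begin{itemize}
\item[\rm(i)] $\D$ is hybrid, its hub contains all of $A$, and it is $(1,m)$-hybrid in the sense of CRSSZ.
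\item[\rm(ii)] There are $x,y\in A\setminus W$ and preferences $P^R,Q^R\in\D$, indexed by $R\in\D_0$, such that a map $\psi:\D_0^2\to\Delta(W)$ is strategy-proof if and only if some unanimous and strategy-proof $\varphi:\D^2\to\Delta(A)$ satisfies
\begin{equation}\label{eq:embed}
\varphi(P^R,Q^{R'})=\tfrac14\e_x+\tfrac12\e_y+\tfrac14\psi(R,R')\qquad\text{for all }R,R'\in\D_0.
\end{equation}
\end{itemize}
\end{theorem}

The proof is in Appendix \ref{app:limit}. It perturbs a random dictatorship, which penalizes a false peak strictly and so leaves room for an arbitrary strategy-proof rule on $W$.

\section{Conclusion}\label{sec:conclusion}

On a peak-connected domain, the unanimous, tops-only and strategy-proof RSCFs are determined by a tree and its set of dips. They are the PFBRs with equal and submodular ballots at each dip. When the tops-only property is automatic, as it is under no-restoration, the domain is hybrid and the ballots on the hub are additive.

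We have not found a combinatorial condition equivalent to statement (a) of Theorem \ref{thm:hub}. No-restoration is sufficient for it, and hybridness is necessary but not sufficient. The domain in Theorem \ref{thm:limit} is peak-connected but not connected. We do not know whether a connected, minimally rich domain whose peak graph has no leaf must satisfy (a).

\appendix
\section*{Appendix}

\section{Proof of Theorem \ref{thm:domain}}\label{app:domain}

We use two facts about the hub of any peak-connected domain. By minimality, each leaf of $M$ is a vertex of some dip. The second fact is the next lemma.

\begin{lemma}\label{lem:chord}
If $xy$ is an edge of $G$ that is not in $T$, then a dip starts at $x$ and a dip starts at $y$. In particular, $x,y\in M$.
\end{lemma}

\begin{proof}
The path $\langle x,y\rangle=(x,x_1,x_2,\dots)$ has at least three vertices. The domain contains a preference $(x\,y\cdots)$, which ranks $y$ above $x_1$. So $(x,x_1,x_2)$ is a dip. The argument for $y$ is symmetric.
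\end{proof}

\begin{lemma}\label{lem:sep}
Let $\D$ be a no-restoration domain, $P_i\in\D$ and $v,z\in V$. If $zP_iv$, then $r_1(P_i)$ and $z$ lie in the same component of $G-v$.
\end{lemma}

\begin{proof}
Join $P_i$ to a preference with peak $z$ by a path along which $z$ stays above $v$. The peaks along this path form a walk in $G$ that avoids $v$.
\end{proof}

\noindent\textbf{Part (i).}
Let $\D$ be a no-restoration domain. If $M=\emptyset$, then $G=T$ by Lemma \ref{lem:chord}, and there is nothing to prove. Let $M\ne\emptyset$.

By Lemma \ref{lem:chord}, every edge of $G$ at a vertex outside $M$ belongs to $T$. Consider a vertex set $C\not\subseteq M$, and a vertex of $C$ that is farthest from $M$ in $T$. This vertex has at most one $G$-neighbor in $C$. Hence the core, and with it every cycle of $G$, is contained in $M$.

If $(u,v,w)$ is a dip, Lemma \ref{lem:sep} gives a path in $G-v$ from $V_{uv}$ to $V_{wv}$. Thus $u$, $v$ and $w$ lie on a cycle of $G$. It follows that each leaf of $M$ lies on a cycle inside $M$. Such a leaf has at least two $G$-neighbors in $M$, and so does every other vertex of $M$. Therefore $M$ is the core. Finally, a leaf of $M$ has only one $T$-neighbor in $M$, so it is an end of an edge outside $T$. By Lemma \ref{lem:chord} a dip starts there, and $\D$ is hybrid. \hfill$\square$

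\medskip
\noindent\textbf{Part (ii).}
Suppose that no dip starts at a leaf $w$ of $M$, and let $v$ be the neighbor of $w$ in $M$. The vertex $w$ belongs to some dip and cannot be its middle vertex. So there is a dip $(u,v,w)$. Put $B=V_{wv}$. Then $B\cap M=\{w\}$, and no dip has its middle vertex in $B$. This gives the first property below. The second holds because no dip starts at $w$.
\begin{itemize}
\item[($\alpha$)] If $P_i\in\D$, $z\in V$ and $b\in B\cap\langle r_1(P_i),z\rangle$ with $b\ne z$, then $bP_iz$.
\item[($\beta$)] If $r_1(P_i)\in B$, then $v$ is the $P_i$-best element of $V\setminus B$.
\end{itemize}
Writing $x=r_1(P_1)$, define
\[
f(P_1,P_2)=\begin{cases}x&\text{if }x\notin B,\\ \text{the $P_2$-best element of }\langle x,v\rangle&\text{if }x\in B.\end{cases}
\]
This rule is unanimous.

\medskip
\noindent\textsc{Claim 1}: $f$ is strategy-proof.

Voter 2 gets her best element of a set that she does not influence. Voter 1 gets his peak if $x\notin B$. So let $x\in B$, and put $y=r_1(P_2)$.

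Suppose that $y\notin B$. By ($\alpha$), $w$ is the $P_2$-best element of $B$. Every report of voter 1 with peak in $B$ therefore yields the same outcome, the $P_2$-better of $v$ and $w$. Any other report yields an element of $V\setminus B$. By ($\alpha$) and ($\beta$), voter 1 weakly prefers both $v$ and $w$ to every such element.

Suppose that $y\in B$. For $x'\in B$, let $c(x')\in B$ be the common vertex of the three paths $\langle x',y\rangle$, $\langle x',w\rangle$ and $\langle y,w\rangle$. It lies on the path from $y$ to each vertex of $\langle x',v\rangle$. By ($\alpha$), it is the outcome when voter 1 reports peak $x'$. All outcomes available to voter 1 thus belong to $\langle y,w\rangle\cup(V\setminus B)$. The path from $x$ to any element of this set contains $c(x)$. By ($\alpha$), $c(x)$ is his best available outcome.

\medskip
\noindent\textsc{Claim 2}: $f$ is not tops-only.

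Let $r_1(P_1)=w$. As $(u,v,w)$ is a dip, some $P_2$ with peak $y\in V_{uv}$ ranks an element of $B$ above $v$. By ($\alpha$) we have $wP_2v$, so $f(P_1,P_2)=w$. If voter 2 has peak $v$ instead, the outcome is $v$. Were $f$ tops-only, we could move her peak along $\langle y,v\rangle$, one edge at a time, and apply Observation \ref{obs} at each step. This path avoids $w$, so the outcome would remain $w$, a contradiction.

\medskip
The two claims contradict the hypothesis of (ii). \hfill$\square$

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

The proof has four steps. Step 1 shows that only PFBRs can occur. Step 2 computes the effect of a misreport under a PFBR. Steps 3 and 4 show that \eqref{eq:dip} is sufficient and necessary for strategy-proofness. We write the arguments of a tops-only RSCF as peaks.

\medskip
\noindent\textbf{Step 1: reduction to PFBRs.}

\begin{lemma}\label{lem:pfbr}
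Every unanimous, tops-only and strategy-proof RSCF on $\D$ is a PFBR.
\end{lemma}

\begin{proof}
By Observation \ref{obs} and the tops-only property, moving one peak across an edge of $T$ only transfers probability from the old peak to the new one. Any profile of peaks can be reached from a unanimous profile by such moves. Hence $A\setminus V$ always has probability zero.

Fix $u\sim v$. A move across any other edge of $T$ leaves the probability of $V_{uv}$ unchanged. We may therefore move all peaks in $V_{uv}$ to $u$ and all other peaks to $v$. This shows that $\varphi(P)(V_{uv})$ depends only on $S_{uv}(P)$. Write it as $\beta_{uv}(S_{uv}(P))$.

Unanimity gives $\beta_{uv}(\emptyset)=0$ and $\beta_{uv}(N)=1$. The direction of the transfer across $uv$ gives monotonicity. Duality holds because $V_{uv}$ and $V_{vu}$ partition $V$. The sets $V_{uv}$ with $u\sim v$ partition $V\setminus\{v\}$, which gives \eqref{eq:pfbr}. For feasibility, place the voters of $S_u$ at $u$ for each $u\sim v$, place the rest at $v$, and use $\varphi_v\ge0$.
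\end{proof}

\noindent\textbf{Step 2: the effect of a misreport.}
Let $\varphi$ be a PFBR, and let $(x_0,\dots,x_k)$ be a path of $T$. Put $\beta_l=\beta_{x_{l-1}x_l}$. Feasibility at $x_l$ gives $\beta_l(S)+\beta_{x_{l+1}x_l}(N\setminus S)\le1$. By duality,
\begin{equation}\label{eq:chain}
\beta_1\le\beta_2\le\dots\le\beta_k\quad\text{pointwise.}
\end{equation}
Fix a voter $i$ and the other voters' preferences $P_{-i}$. Define
\[
S_l=\{j\ne i:r_1(P_j)\in V_{x_{l-1}x_l}\},\qquad\delta_l=\beta_l(S_l+i)-\beta_l(S_l)\ge0.
\]
Note that $S_1\subseteq\dots\subseteq S_k$. By \eqref{eq:pfbr} and duality, moving the peak of $i$ from $x_{l-1}$ to $x_l$ transfers exactly $\delta_l$ from $x_{l-1}$ to $x_l$. Hence
\[
\varphi(x_0,P_{-i})-\varphi(x_k,P_{-i})=\sum_{l=1}^k\delta_l\,(\e_{x_{l-1}}-\e_{x_l}).
\]

Let $U\subseteq A$ contain $x_0$. Call $(p,q)$, with $1\le p<q\le k$, a \emph{gap} if $x_{p-1},x_q\in U$ and $x_p,\dots,x_{q-1}\notin U$. Only the edges that leave or enter $U$ affect its probability. Therefore
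\begin{equation}\label{eq:gaps}
\varphi(x_0,P_{-i})(U)-\varphi(x_k,P_{-i})(U)=\sum_{\text{gaps }(p,q)}(\delta_p-\delta_q)+\rho .
\end{equation}
Here $\rho=0$ if $x_k\in U$. Otherwise $\rho=\delta_l\ge0$, where $l$ indexes the last edge that leaves $U$.

\medskip
\noindent\textbf{Step 3: sufficiency.}
Assume \eqref{eq:dip}. Let $P_i$ have peak $x_0$, let $x_k$ be the reported peak, and let $U$ be an upper contour set of $P_i$. Consider a gap $(p,q)$. For $p\le l<q$ we have $x_qP_ix_l$, so $(x_{l-1},x_l,x_{l+1})$ is a dip. Thus $\beta_p=\dots=\beta_q$, and this function is submodular. Since $S_p\subseteq S_q$, we get $\delta_p\ge\delta_q$. So \eqref{eq:gaps} is nonnegative, and $\varphi$ is strategy-proof.

\medskip
\noindent\textbf{Step 4: necessity.}
Let $\varphi$ be a strategy-proof PFBR and let $(u,v,w)$ be a dip. Choose $R\in\D$ and $z\in V_{wv}$ with $r_1(R)\in V_{uv}$ and $zRv$. Write $\langle r_1(R),z\rangle=(x_0,\dots,x_k)$ and $v=x_j$. Let $U$ consist of $z$ and the alternatives that $R$ ranks above $z$. Then $x_0,x_k\in U$ and $x_j\notin U$, so one gap $(p^*,q^*)$ satisfies $p^*\le j<q^*$.

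Any voter $i$ may have preference $R$ and report peak $z$. By \eqref{eq:gaps},
\begin{equation}\label{eq:ic}
\sum_{\text{gaps }(p,q)}(\delta_p-\delta_q)\ge0\qquad\text{for every $i$ and every }P_{-i}.
\end{equation}

\noindent\textsc{Claim 1}: For every gap $(p,q)$, we have $\beta_p=\dots=\beta_q$.

Put $g=\sum_{\text{gaps}}(\beta_p-\beta_q)$. Given $i$ and $S\subseteq N\setminus\{i\}$, place the voters of $S$ at $x_0$ and the remaining voters other than $i$ at $x_k$. Then $S_l=S$ for all $l$, and \eqref{eq:ic} reads $g(S+i)\ge g(S)$. So $g$ is monotone. As $g(\emptyset)=g(N)=0$, it vanishes identically. By \eqref{eq:chain}, each summand $\beta_p-\beta_q$ is nonpositive, so each is zero. Another application of \eqref{eq:chain} proves the claim.

\medskip
In particular, $\beta_{uv}=\beta_j$ and $\beta_{vw}=\beta_{j+1}$ both equal $\sigma:=\beta_{p^*}=\beta_{q^*}$.

\medskip
\noindent\textsc{Claim 2}: $\sigma$ is submodular.

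Let $S\subseteq S'\subseteq N\setminus\{i\}$. Place $S$ at $x_0$, place $S'\setminus S$ at $x_j$, and place the remaining voters other than $i$ at $x_k$. Then $S_l=S$ for $l\le j$ and $S_l=S'$ for $l>j$. Every gap $(p,q)\ne(p^*,q^*)$ has $S_p=S_q$, and so $\delta_p=\delta_q$ by Claim 1. Inequality \eqref{eq:ic} reduces to $\delta_{p^*}\ge\delta_{q^*}$, which says that
\[
\sigma(S+i)-\sigma(S)\ge\sigma(S'+i)-\sigma(S').
\]
This proves the claim and, with Lemma \ref{lem:pfbr}, the theorem. \hfill$\square$

\section{Proof of Theorem \ref{thm:hub}}\label{app:hub}

\begin{lemma}\label{lem:additive}
On a hybrid domain, a PFBR satisfies \eqref{eq:dip} if and only if it is an $M$-PFBR.
\end{lemma}

\begin{proof}
All dips lie in $M$ and additive functions are submodular. So every $M$-PFBR satisfies \eqref{eq:dip}.

For the converse we may assume $M\ne\emptyset$. Let $(x_0,\dots,x_k)$ be the path between two leaves of $M$. Dips start at $x_0$ and at $x_k$, and they lie in $M$. By \eqref{eq:dip}, the ballots $\sigma=\beta_{x_0x_1}$ and $\sigma'=\beta_{x_kx_{k-1}}$ are therefore submodular. In particular, $\sigma(S)+\sigma(N\setminus S)\ge1$, and likewise for $\sigma'$. By \eqref{eq:chain} and duality,
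\begin{equation}\label{eq:sandwich}
\sigma(S)\le\beta_{x_{l-1}x_l}(S)\le1-\sigma'(N\setminus S)\qquad\text{for }l=1,\dots,k.
\end{equation}
Adding these inequalities for $S$ and for $N\setminus S$ gives
\[
1\le\sigma(S)+\sigma(N\setminus S)\le2-\sigma'(S)-\sigma'(N\setminus S)\le1.
\]
Thus equality holds in \eqref{eq:sandwich}, and $\sigma(S)=1-\sigma(N\setminus S)$. By submodularity,
\[
\sigma(\{i\})\ge\sigma(S+i)-\sigma(S)\ge1-\sigma(N\setminus\{i\})=\sigma(\{i\})\qquad\text{for }i\notin S.
\]
So $\sigma$ is additive, with weights $\varepsilon_i=\sigma(\{i\})$. By duality, the ballots on the path equal $\sigma$ in both directions. Keeping $x_0$ fixed and letting $x_k$ range over the other leaves of $M$ covers every edge of $M$.
\end{proof}

The next lemma is the result of \citet{KRSYZ} mentioned in Section \ref{sec:lit}.

\begin{lemma}\label{lem:tops}
On a no-restoration domain, every unanimous and strategy-proof RSCF is tops-only.
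\end{lemma}

\begin{proof}
Let $R,R'\in\D$ be adjacent and have the same peak, and let them differ on the pair $\{a,b\}$. By Observation \ref{obs},
\[
\varphi(R,P_{-i})-\varphi(R',P_{-i})=\delta(P_{-i})(\e_a-\e_b).
\]
Suppose that a voter $j\ne i$ swaps a pair $\{c,d\}\ne\{a,b\}$. By Observation \ref{obs} for $j$, the left side changes by a multiple of $\e_c-\e_d$. This vector is not proportional to $\e_a-\e_b$, so $\delta$ does not change.

By no-restoration, each $P_j$ can be joined to $R$ or to $R'$ without swapping $a$ and $b$. Hence $\delta(P_{-i})$ equals its value at a profile in which all other voters report $R$ or $R'$. That value is zero by unanimity. Thus a swap that keeps the peak never affects the outcome.

Now let $P_i$ and $P_i'$ have the same peak $x$, and let $z\ne x$. Join them by a path along which $x$ stays above $z$. Then $z$ is never the peak, so no step of the path changes the probability of $z$. As $z\ne x$ was arbitrary, $\varphi(P_i,P_{-i})=\varphi(P_i',P_{-i})$.
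\end{proof}

We can now prove the theorem. Statement (b) implies (a) because PFBRs are tops-only. Assume (a). A two-voter rule becomes an $n$-voter rule by ignoring the other voters, so the hypothesis of Theorem \ref{thm:domain}(ii) holds and $\D$ is hybrid. Theorem \ref{thm:main} and Lemma \ref{lem:additive} then give (b). The assertion about no-restoration domains follows from Lemma \ref{lem:tops} and Theorem \ref{thm:domain}(i). \hfill$\square$

\section{Proof of Theorem \ref{thm:limit}}\label{app:limit}

\noindent\textbf{Step 1: the domain.}
Let $A=W\cup\{x,y,c,d,c',d'\}$ and $X=W\cup\{x\}$. Let $H$ be the graph with edges $zc$ and $zd$ for all $z\in X$, together with $cc'$, $c'y$, $yd'$ and $d'd$. Fix a linear order $\omega$ of $W$.

For each edge $st$ of $H$, include two \emph{standard} preferences $(s\,t\cdots)$ and $(t\,s\cdots)$ with a common continuation. If $y\in\{s,t\}$, the continuation begins with $x$ followed by $\omega$. Otherwise it ends with $y$. Subject to these requirements, choose the continuations so that $(y\,c'\,x\,\omega\,c\,d\,d')$ and its reverse are standard. For each $R\in\D_0$, include also
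\[
P^R=(x\,R\,c\,d\,c'\,d'\,y),\qquad Q^R=(y\,c\,d\,c'\,d'\,R\,x).
\]

The resulting domain $\D$ is minimally rich and diverse. No preference begins with $(c\,y)$, or with $(w\,x)$ for $w\in W$. So the peak graph is $H$, which has no leaf. Every leaf of a spanning tree $T$ is therefore an end of an edge outside $T$. By Lemma \ref{lem:chord}, the hub is all of $T$ and $\D$ is hybrid. The two reversed preferences have peaks $y$ and $d'$, and the paths $(y,c',c,z,d,d')$ with $z\in X$ cover $A$. This proves (i).

\medskip
\noindent\textbf{Step 2: from $\varphi$ to $\psi$.}
Let $\varphi$ be strategy-proof and satisfy \eqref{eq:embed}. If $U$ is an upper contour set of $R$, then $U\cup\{x\}$ is an upper contour set of $P^R$, and $U\cup\{y,c,d,c',d'\}$ is one of $Q^R$. The incentive constraints of $\varphi$ for these sets are those of $\psi$. So $\psi$ is strategy-proof.

\medskip
\noindent\textbf{Step 3: from $\psi$ to $\varphi$.}
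Let $\psi$ be strategy-proof. Define
\[
\Gamma(P_1,P_2)=\begin{cases}
\psi(R,R')-\e_x&\text{if }P_1=P^R\text{ and }P_2=Q^{R'},\\
\e_{r_2(P_1)}-\e_{r_1(P_1)}&\text{if $P_1$ is standard, }r_1(P_1)\in X\text{ and }P_2=Q^{R'},\\
0&\text{otherwise,}
\end{cases}
\]
where $R$ and $R'$ range over $\D_0$. In the second case, $r_2(P_1)\in\{c,d\}$. Put
\[
\varphi(P_1,P_2)=\tfrac12\e_{r_1(P_1)}+\tfrac12\e_{r_1(P_2)}+\tfrac14\Gamma(P_1,P_2).
\]
This is a unanimous RSCF, and it satisfies \eqref{eq:embed}.

Let voter $i$ have preference $P_i$ and report $\hat P_i$, and let $U$ be an upper contour set of $P_i$. Let $\gamma$ and $\hat\gamma$ be the values of $\Gamma(\cdot)(U)$ under the true and the false report. Both lie in $[-1,1]$. If $r_1(\hat P_i)\notin U$, the voter loses $1/2$ on $U$ from the first two terms of $\varphi$ and gains at most $1/2$ from the third. It remains to prove that $\gamma\ge\hat\gamma$ when $r_1(\hat P_i)\in U$.

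\medskip
\noindent\emph{Voter 1.} We may assume $P_2=Q^{R'}$. The only possible negative coordinate of $\Gamma(\hat P_1,P_2)$ is at $r_1(\hat P_1)\in U$, and its coordinates sum to zero. So $\hat\gamma\le0$, and we may assume $\gamma<0$. Then $U\subseteq X$, and either $U$ is a singleton or $P_1=P^R$ for some $R$.
\begin{itemize}
\item If $\hat P_1$ is standard, its second alternative lies outside $U$, so $\hat\gamma=-1$.
\item If $\hat P_1=P^{\hat R}$ and $U=\{x\}$, then again $\hat\gamma=-1$.
\item Otherwise $\hat P_1=P^{\hat R}$, $P_1=P^R$, and $U\setminus\{x\}$ is an upper contour set of $R$. Then $\gamma\ge\hat\gamma$ because $\psi$ is strategy-proof.
\end{itemize}

\noindent\emph{Voter 2.} We may assume $r_1(P_1)\in X$.

Suppose first that $P_2=Q^{R'}$. This preference ranks $c$ and $d$ above $X$, and $W$ above $x$, so $\gamma\ge0$. If $\hat P_2$ is not of the form $Q^{\hat R}$, then $\hat\gamma=0$. If $\hat P_2=Q^{\hat R}$ and $P_1$ is standard, then $\hat\gamma=\gamma$. If $\hat P_2=Q^{\hat R}$ and $P_1=P^R$, then $\gamma\ge\hat\gamma$ by the strategy-proofness of $\psi$, since $U\cap W$ is empty or an upper contour set of $R'$.

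Suppose next that $P_2$ is not of the form $Q^{R'}$. Then $\gamma=0$, and we may assume $\hat P_2=Q^{\hat R}$, so that $y\in U$. If $P_2$ ranks $y$ last, then $U=A$ and $\hat\gamma=0$. Otherwise $P_2$ is a standard preference for an edge at $y$. It ranks $X$ above $c$ and $d$, and $x$ above $W$. Hence $\hat\gamma\le0$.

\medskip
Thus $\varphi$ is strategy-proof, which proves (ii). \hfill$\square$

\section{A Clarification}\label{app:clar}

Let $H$ be a connected graph on $A$. Let $\D_H$ consist of all preferences whose upper contour sets induce connected subgraphs of $H$. Equivalently, these are the preferences that are single-peaked on some spanning tree of $H$, as in \citet{PRS}. We verify that \emph{$\D_H$ is a minimally rich no-restoration domain with peak graph $H$.}

Every ordered vertex or edge of $H$ can be extended to a preference in $\D_H$, and the first two alternatives of such a preference are neighbors in $H$. This gives minimal richness and identifies the peak graph.

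Let $R,R'\in\D_H$ have the same peak, and let $k$ be the first position at which they differ. The $k$th alternative of $R'$ has a neighbor among the common first $k-1$ alternatives. So it can be raised in $R$ to position $k$ by adjacent swaps within $\D_H$. Repeating this joins $R$ to $R'$ without changing the peak. Since $H$ is connected, it follows that $\D_H$ is connected.

Now let $aRb$, and let $U$ consist of $a$ and the alternatives that $R$ ranks above $a$. Apply the preceding paragraph to the connected subgraph induced by $U$, keeping the rest of $R$ fixed. This moves $a$ to the top without moving $b$. Hence the preferences that rank $a$ above $b$ form a connected subdomain, and so do those that rank $b$ above $a$. As $\D_H$ is connected, some swap joins the two subdomains. This proves no-restoration. \hfill$\square$

\end{document}
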